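\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}

\begin{center}
{\Large\bf The Fixed Points of Quicksort-Type Transformations\\[2pt]
with Real Weights and Arbitrary Toll}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{2ex}

\begin{center}{\sl ABSTRACT}\end{center}

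\begin{small}
Fill and Janson proved that the fixed points of the {\tt Quicksort}
transformation are the convolutions of one law with the Cauchy laws, and they
raised the corresponding problem for $X\mapsto A_0+\sum_{j=1}^N A_jX_j$.
We describe all fixed points on the line for real weights~$A_j$, under the
standard hypotheses of the theory on the half-line and with no condition on the
toll~$A_0$. In the Kesten--Stigum regime we also find the exact moment
condition for a fixed point to exist. In particular, for positive nonlattice
weights with sum~$1$ and finite mean entropy, fixed points exist if and only if
$\EE|A_0|<\infty$, and they are then the convolutions of one law with the
Cauchy laws. Earlier results required a second logarithmic moment of the
weights. We need only the first, and no smaller order suffices: there is a
random~$N$ with $\EE(\ln N)^p<\infty$ for all $p<1$ such that averaging $N$
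independent copies preserves a law that is not Cauchy.
\smallskip\par\noindent
{\em AMS\/} 2020 {\em subject classifications.\/} Primary 60E05;
secondary 60E07, 60J80, 68W40.
\medskip\par\noindent
{\em Key words and phrases.\/} {\tt Quicksort}, smoothing transformation,
fixed point, Cauchy distribution, endogeny, renewal theory.
\medskip\par\noindent
\end{small}

\section{Introduction, motivation, and summary}
\label{intro}

Fix a random real vector $(A_0,A_1,\dots,A_N)$ whose length may be random but
is finite. We call $A_0$ the \emph{toll} and $A_1,\dots,A_N$ the
\emph{weights}, and we take the weights to be nonzero. For a probability
measure~$\nu$ on~$\RR$, let $T\nu$ be the law of
$$
A_0+\sum_{j=1}^N A_jX_j,
$$
where the $X_j\sim\nu$ are independent of each other and of the vector. Our
subject is the set~$\Fc$ of fixed points of~$T$. Sums and products over~$j$
always run from $1$ to~$N$.

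The {\tt Quicksort} transformation has weights $U$ and $1-U$, with $U$ uniform
on $(0,1)$, and toll $1+2U\ln U+2(1-U)\ln(1-U)$. Fill and Janson~\cite{FJ}
showed that its fixed points are the convolutions of R\"osler's limit
law~\cite{Roesler} with the laws Cauchy$(c,\sigma)$. The latter have
characteristic functions $e^{ict-\sigma|t|}$, with $c\in\RR$ and $\sigma\ge0$.

For general $T$, put $m(s):=\EE\sum_j|A_j|^s\in[0,\infty]$. Our hypothesis
is that of Alsmeyer, Biggins, and Meiners~\cite{ABM}, applied to the moduli of
the weights.
\begin{itemize}
\item[(H)] There is $\alpha\in(0,2]$ with $m(\alpha)=1<m(s)$ for
$0\le s<\alpha$, and at least one of the following holds, where
$V:=\sum_j|A_j|^\alpha$:
\begin{itemize}
\item[(Ha)] $\eta:=-\EE\sum_j|A_j|^\alpha\ln|A_j|$ converges absolutely and is
positive, and $\EE V\ln^+V<\infty$;
\item[(Hb)] $m(\theta)<\infty$ for some $\theta\in[0,\alpha)$.
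\end{itemize}
\end{itemize}
We speak of the \emph{Cauchy case} when $\alpha=1$ and all weights are almost
surely positive. Let $G$ be the smallest closed multiplicative subgroup of
$\RR\setminus\{0\}$ that almost surely contains all the weights.

Iterating $T$ leads to a marked Galton--Watson tree. Each vertex~$v$ is marked
with an independent copy $(A_0(v),\dots,A_{N(v)}(v))$ of our vector and has
children $v1,\dots,vN(v)$; the root carries the vector itself. Let $|v|$ be
the generation of~$v$, let $L_v$ be the product of the weights on the path
from the root to~$v$, and set
$$
B_n:=\sum_{|v|<n}L_vA_0(v).
$$
A \emph{tree variable} is a finite measurable function~$Z$ of the marked tree,
and $Z_v$ denotes the same function of the subtree rooted at~$v$. By
\cite{ABM}, there is a tree variable $W\ge0$, not almost surely zero, with
\begin{equation}\label{Weq}
W=\sum_j|A_j|^\alpha W_j .
\end{equation}
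We fix one, normalized under (Ha) by $\EE W=1$.

Let $\Zc$ be the set of pairs $(Z,\beta)$, where $Z$ is a real tree variable
and $\beta$ is a real number, \emph{required to be~$0$ outside the Cauchy
case}, such that
\begin{equation}\label{Zeq}
Z=A_0+\sum_jA_jZ_j+\beta\sum_jW_jA_j\ln|A_j|\quad\text{a.s.}
\end{equation}
Let $\Sc_\beta$ be the set of L\'evy exponents $\Lambda$ (logarithms of
infinitely divisible characteristic functions) such that
\begin{equation}\label{Leq}
\Lambda(at)=|a|^\alpha\Lambda(t)+i\beta t\,a\ln|a|,\qquad a\in G,\ t\in\RR.
\end{equation}
For $G=(0,\infty)$, the class $\Sc_0$ consists of the strictly
$\alpha$-stable exponents, and for $G=\RR\setminus\{0\}$ of the symmetric
ones. Discrete groups give semistable exponents. In the Cauchy case with
$G=(0,\infty)$, the class $\Sc_\beta$ consists of the $1$-stable exponents
\begin{equation}\label{onestable}
ict-\sigma|t|+i\beta t\ln|t|,\qquad c\in\RR,\quad\sigma\ge\pi|\beta|/2 .
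\end{equation}
Here is our main result.

\begin{theorem}\label{T:main}
Assume {\rm(H)}, and let the toll be arbitrary. Then $\Fc$ consists exactly of
the laws with characteristic functions
\begin{equation}\label{rep}
\psi(t)=\EE\exp[\,itZ+W\Lambda(t)\,],\qquad (Z,\beta)\in\Zc,\quad
\Lambda\in\Sc_\beta .
\end{equation}
The set $\Zc$ is as follows.
\begin{itemize}
\item[\rm(i)] If $\alpha<1$, it is nonempty if and only if $B_n$ converges
a.s., and then $Z=\lim B_n$.
\item[\rm(ii)] In the Cauchy case, all its elements have the same~$\beta$, and
$Z$ is unique up to adding a constant multiple of~$W$. If $\alpha=1$ and
negative weights occur, it has at most one element.
\item[\rm(iii)] If $\alpha>1$, the variables $Z$ are those a.s.\ limits
$\lim_n(B_n+z\sum_{|v|=n}L_v)$, $z\in\RR$, that exist. Each is integrable, and
is the limit corresponding to $z=\EE Z$.
\end{itemize}
\end{theorem}

When $\EE N<\infty$, hypothesis (H) excludes nothing of interest. Indeed, if
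$1<\EE N<\infty$, then either (H) holds with $\theta=0$, or $m>1$ on $[0,2]$;
in the second event every fixed point is a point mass
(Proposition~\ref{P:none}). If $\EE N\le1$, then either the tree is finite and
the law of $\lim B_n$ is the only fixed point, or $N=1$ a.s.\ and we have the
classical perpetuity equation.

Under (Ha) we can say exactly when fixed points exist.

\begin{theorem}\label{T:exist}
Assume {\rm(H)} with {\rm(Ha)}, and put $C_z:=A_0+z(\sum_jA_j-1)$ for
$z\in\RR$.
\begin{itemize}
\item[\rm(i)] If $\alpha\le1$, then $\Fc\ne\emptyset$ if and only if
$\EE|A_0|^\alpha<\infty$. In the Cauchy case, $\beta=\EE A_0/\eta$.
\item[\rm(ii)] If $1<\alpha<2$, then \eqref{Zeq} has a solution with mean~$z$
if and only if $\EE|C_z|^\alpha<\infty$ and $\EE C_z=0$.
\item[\rm(iii)] If $\alpha=2$, it has a solution with mean~$z$ if and only if
$C_z=0$ a.s.
\end{itemize}
\end{theorem}

If the weights are positive and sum to~$1$, then $\alpha=1$ and $V=W=1$. The
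two theorems and \eqref{onestable} therefore give the following extension of
the theorem of Fill and Janson.

\begin{corollary}\label{C:split}
Suppose that the weights are positive, that $\sum_jA_j=1$, that
$G=(0,\infty)$, and that $\eta=\EE\sum_jA_j\ln(1/A_j)<\infty$. Then $\Fc$ is
nonempty if and only if $\EE|A_0|<\infty$, and in that case
\begin{equation}\label{family}
\Fc=\{\mu*\mbox{\rm Cauchy}(c,\sigma):\ c\in\RR,\ \sigma\ge0\}.
\end{equation}
Here $\mu$ has characteristic function
$\exp(-\frac\pi2|\beta t|+i\beta t\ln|t|)\,\EE e^{itZ}$, where
$\beta=\EE A_0/\eta$ and $Z$ solves~\eqref{Zeq}.\qed
\end{corollary}

For example, take weights $U$, $1-U$ and toll~$1$. Then $\beta=2$, and
\eqref{Zeq} is the {\tt Quicksort} equation. So $\mu$ is R\"osler's law
convolved with a totally skewed $1$-stable law, although $B_n=n$ diverges.

It is natural to guess that the entropy condition is an artifact of the proof,
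and that \eqref{family} holds for all nonlattice positive weights with sum~$1$
whenever $\Fc\neq\emptyset$. This is false, even for equal weights and no toll.

\begin{theorem}\label{T:sharp}
There is a random integer $N\ge2$ with $\EE(\ln N)^p<\infty$ for every
$p\in(0,1)$ such that, for $A_0=0$ and $A_1=\dots=A_N=1/N$, we have
$G=(0,\infty)$ and $\Fc$ contains a law that is not
{\rm Cauchy}$(c,\sigma)$ for any $c\in\RR$ and $\sigma\ge0$.
\end{theorem}

Here \eqref{family} fails for every $\mu$: since $\Fc$ contains the point
masses, $\mu$ would have to be one. Since $\eta=\EE\ln N$, the order of the
logarithmic moment in Corollary~\ref{C:split} cannot be lowered.

We compare these results with earlier work. The problem for general~$T$ was
posed in~\cite{FJ}. On the half-line the theory goes back to Durrett and
Liggett~\cite{DL}; see \cite{ABM,AM12}, and also \cite{AMa}, which includes
some boundary cases outside~(H). On the line, the representation \eqref{rep}
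with $\beta=0$ is due to Alsmeyer and Meiners~\cite{AM13} for positive weights
and to Iksanov and Meiners~\cite{IM} for real weights. Both papers assume (H),
exclude discrete~$G$, and restrict the toll so that $B_n$ converges. When
$\alpha=1$, both further require $\EE\sum_j|A_j|(\ln^-|A_j|)^2<\infty$. If in
addition the weights have mixed signs, \cite{IM} also requires (Ha), a
spread-out condition, and $\EE V(\ln^+V)^3\ln^+\ln^+V<\infty$. Meiners and
Mentemeier~\cite{MM} treat similarity matrices and allow discrete groups. They
assume (Ha) and, when $\alpha=1$, again a spread-out condition and higher
logarithmic moments.

Thus for $\alpha\ne1$ Theorem~\ref{T:main} is a modest extension of what was
known. Its main content is at the {\tt Quicksort} exponent $\alpha=1$, where it
removes all these extra conditions and includes the skewed fixed points with
$\beta\neq0$. As for existence, \cite{AM13} and \cite{IM} give sufficient
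conditions, such as $m(s)<1$ and $\EE|A_0|^s<\infty$ for some
$s\in(\alpha,1]$, and \cite{AM12} shows that on the half-line existence is
equivalent to $\lim B_n<\infty$. We have not found Theorem~\ref{T:exist} or an
example like Theorem~\ref{T:sharp} in the literature. One question is left
open: we have no moment criterion for existence when (Hb) holds and (Ha) fails.

The proofs are arranged as follows. Section~\ref{tree} collects facts about
the tree. In Section~\ref{near} we bound the tails of a fixed point and prove
the key estimate for $\alpha=1$. Section~\ref{main} completes the proof of
Theorem~\ref{T:main}, following the general plan of \cite{AM13,IM,MM}. In
Section~\ref{exist} we prove Theorem~\ref{T:exist}; for $\alpha=1$ we
renormalize $B_n$ by solving a perturbed renewal equation. Section~\ref{sharp},
which can be read on its own, contains the counterexample.

\section{The weighted tree}
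\label{tree}

Until further notice (H) is in force, and we fix one of (Ha), (Hb) that holds.
The letter $K$ denotes finite nonrandom constants. We use the following known
results.

\begin{proposition}\label{P:known}
Let $\varphi(t):=\EE e^{-tW}$.
\begin{itemize}
\item[\rm(i)] $\max_{|v|=n}|L_v|\to0$ a.s.
\item[\rm(ii)] $(1-\varphi(t))/t$ is slowly varying as $t\downarrow0$.
\item[\rm(iii)] If $f:[0,\infty)\to(0,1]$ is continuous and nonincreasing,
$f(0)=1$, and $f(t)=\EE\prod_jf(|A_j|t)$, then $f(t)=\varphi(h(t)t^\alpha)$,
where $h\ge0$ is bounded and $h(|a|t)=h(t)$ for $a\in G$.
\item[\rm(iv)] Under {\rm(Ha)}, $\sum_{|v|=n}|L_v|^\alpha\to W$ a.s.
\end{itemize}
\end{proposition}

Part (i) is \cite[Theorem~3]{Biggins}. For the existence of~$W$ and parts (ii)
and (iii), see \cite[Proposition~2.1 and Theorems 2.2, 3.1, 6.2]{ABM}. For
(iv), see \cite{Lyons} and \cite[Section~6]{ABM}.

Put $S_v:=-\ln|L_v|$. For $x\ge0$, let $\Lc_x$ be the set of vertices $v$ such
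that $S_v>x$ and $S_w\le x$ for every strict ancestor $w$ of~$v$. Let $(Y_n)$
be a random walk from~$0$ whose step law is given by
$\EE f(Y_1)=\EE\sum_j|A_j|^\alpha f(S_j)$, and let
$\tau(x):=\inf\{n:Y_n>x\}$. The usual many-to-one formulas read
\begin{equation}\label{many}
\EE\sum_{|v|=n}|L_v|^\alpha f(S_v)=\EE f(Y_n),\qquad
\EE\sum_{v\in\Lc_x}|L_v|^\alpha f(S_v)=\EE f(Y_{\tau(x)}).
\end{equation}
Under (Ha) set $\epsilon:=0$. Then $\EE Y_1=\eta$, and renewal theory
\cite[Chapter~3]{Gut} shows that
\begin{equation}\label{over}
(Y_{\tau(x)}-x)_{x\ge0}\text{ is tight},\qquad
Y_{\tau(x)}/x\to1\text{ in $L^1$ as }x\to\infty .
\end{equation}
Under (Hb) set $\epsilon:=(\alpha-\theta)/2$. Then
$\EE e^{sY_1}=m(\alpha-s)\in(1,\infty)$ for $0<s\le2\epsilon$. Hence
$0\le\EE Y_1<\infty$ and $\PP(Y_1>0)>0$, so that again $\tau(x)<\infty$ a.s.

All our estimates are expressed in terms of
$$
u(t):=1-\varphi(|t|^\alpha),\qquad t\in\RR .
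$$
Under (Ha), $u(1)|t|^\alpha\le u(t)\le|t|^\alpha$ for $|t|\le1$. Put
$\omega(a):=\max(|a|^\alpha,|a|^{\alpha-\epsilon})$. In both cases,
\begin{equation}\label{potter}
u(at)\le K\omega(a)u(t)\quad(|t|\le1),\qquad
\EE\sum_j\omega(A_j)(1+|S_j|)<\infty .
\end{equation}
For $|a|\ge1$ the first bound follows from concavity of $1-\varphi$. For
$|a|<1$ it is clear under (Ha), and it is Potter's bound for regularly varying
functions under (Hb); Potter's bound is valid for any positive~$\epsilon$.
The expectation in \eqref{potter} equals
$\EE(1+|Y_1|)\max(1,e^{\epsilon Y_1})$.

By an \emph{exploration} we mean one of three ways of revealing the marks: by
generations; one vertex at a time in breadth-first order; or up to the lines
$\Lc_{x_k}$, for a nonrandom sequence $x_k\uparrow\infty$. At each stage there
is a finite set $\Ic$ of revealed vertices and a finite frontier~$\Lc$ of their
unrevealed children. Given the revealed marks, the subtrees rooted in $\Lc$
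are independent copies of the tree. Every vertex is eventually revealed, and
$\max_{v\in\Lc}|L_v|\to0$ by Proposition~\ref{P:known}(i).

Call a family $(D(t))_{t\in\RR}$ of real tree variables \emph{additive} if it
is continuous in~$t$, $D(0)=0$, and a.s.\ $D(t)=\sum_jD_j(A_jt)$ for all~$t$.
Suppose that also $D\ge0$, and let $f(t):=\EE e^{-D(t)}$. Then
$f(t)=\EE\prod_jf(A_jt)$, and $\prod_{v\in\Lc}f(tL_v)$ is the conditional
expectation of $e^{-D(t)}$ given the revealed marks. By martingale convergence,
along any exploration,
\begin{equation}\label{recover}
\sum_{v\in\Lc}[1-f(tL_v)]\to D(t),\quad\text{and in particular}\quad
\sum_{v\in\Lc}u(tL_v)\to|t|^\alpha W\quad\text{a.s.}
\end{equation}

\begin{lemma}\label{L:mono}
If $D$ is additive, even, and nondecreasing on $[0,\infty)$, then
$D(t)=h(t)t^\alpha W$ for $t>0$, with $h$ nonrandom and bounded. In particular,
every nonnegative tree variable that solves \eqref{Weq} is a constant multiple
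of~$W$.
\end{lemma}

\begin{proof}
By Proposition~\ref{P:known}(iii), $1-f(tL_v)=u(h(t)^{1/\alpha}tL_v)$. Apply
\eqref{recover}.
\end{proof}

\begin{lemma}\label{L:lines}
Under {\rm(Hb)}, the variables
$Q_k:=\sum_{v\in\Lc_k}u(L_v)e^{\epsilon(S_v-k)}$, $k=0,1,\dots$, are tight.
Under either hypothesis, there are an integer $b$ and $\delta>0$ such that
$J_k:=\#\{v\in\Lc_k:S_v\le k+b\}$ satisfies
\begin{equation}\label{count}
\PP\big(u(e^{-k})J_k\ge\delta\big)\ge\delta\quad\text{for all large }k.
\end{equation}
Hence, if $c_k\ge0$ are constants and $(c_kJ_k)$ is tight, then
$c_k=O(u(e^{-k}))$.
\end{lemma}

\begin{proof}
Let $U_k:=\sum_{v\in\Lc_k}u(L_v)$, so that $U_k\to W$ a.s. Assume (Hb) and put
$s:=2\epsilon$. We have
$$
\EE e^{sY_{\tau(1)}}\le m(\theta)\,\EE\sum_{n<\tau(1)}e^{sY_n}
\le K\,\EE\sum_{n<\tau(0)}e^{sY_n}<\infty .
$$
The second inequality comes from splitting the sum at the strict ascending
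ladder epochs. By the duality lemma \cite[XII.2]{Feller}, the last expectation
is a sum over the weak descending ladder heights, and thus a convergent
geometric series.

A vertex $v\in\Lc_k$ with $S_v>k+1$ also lies in $\Lc_{k+1}$. Any other
$v\in\Lc_k$ is replaced by the line of level $k+1-S_v\in[0,1)$ in its subtree.
By \eqref{potter} and \eqref{many}, this line contributes to $Q_{k+1}$ an
amount with conditional mean at most $Ku(L_v)\EE e^{sY_{\tau(1)}}$. So the
conditional mean of $Q_{k+1}$, given the marks revealed up to $\Lc_k$, is at
most $e^{-\epsilon}Q_k+KU_k$. Likewise $\EE Q_0<\infty$. For fixed $c$, the
numbers $a_k:=\EE[Q_k;\,U_0,\dots,U_{k-1}\le c]$ thus satisfy
$a_{k+1}\le e^{-\epsilon}a_k+Kc$ and are bounded. As $\sup_kU_k<\infty$ a.s.,
tightness follows.

Now consider the part of $U_k$ coming from vertices with $S_v>k+b$. Under (Hb)
it is at most $e^{-\epsilon b}Q_k$. Under (Ha) its mean is at most
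$\PP(Y_{\tau(k)}>k+b)$. Either way it tends to~$0$ in probability as
$b\to\infty$, uniformly in~$k$. The rest of $U_k$ is at most $u(e^{-k})J_k$.
Since $U_k\to W$ and $\PP(W>0)>0$, we obtain \eqref{count}.
\end{proof}

\section{Behavior of $\psi$ near $0$}
\label{near}

We begin by conditioning a fixed point on the tree. This device is due to
Caliebe~\cite{Caliebe}; see also~\cite{AM13}.

\begin{lemma}\label{L:dis}
A function $\psi$ is the characteristic function of some $\nu\in\Fc$ if and
only if $\psi=\EE e^\Psi$, where $\Psi$ is a random L\'evy exponent, determined
by the marked tree, such that a.s.
\begin{equation}\label{Psieq}
\Psi(t)=itA_0+\sum_j\Psi_j(A_jt),\qquad t\in\RR .
\end{equation}
In that case, along any exploration, with $B:=\sum_{v\in\Ic}L_vA_0(v)$ and
principal logarithms, a.s.
\begin{equation}\label{Psilim}
itB+\sum_{v\in\Lc}\log\psi(tL_v)\to\Psi(t),\qquad t\in\RR .
\end{equation}
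\end{lemma}

\begin{proof}
Let $\nu\in\Fc$, and let $X_v\sim\nu$ be independent of each other and of the
tree. Write $\rho_\Lc$ for the conditional law of $B+\sum_{v\in\Lc}L_vX_v$
given the revealed marks. Along generations, $\rho_\Lc$ is a measure-valued
martingale with mean~$\nu$. It converges vaguely a.s.\ to a random measure
$\rho$ with mean~$\nu$. So $\rho$ has mass~$1$, and the convergence is weak.
Given the tree, the $L_vX_v$ form a null array. Hence $\rho$ is infinitely
divisible \cite[\S24]{GK}; let $\Psi$ be its exponent. Decomposing at the root
and passing to the limit gives \eqref{Psieq}.

Conversely, let $\Psi$ satisfy \eqref{Psieq} and let $\rho$ be its random law.
Taking expectations of $e^\Psi$ shows that $\nu:=\EE\rho\in\Fc$. Iteration of
\eqref{Psieq} shows that $\rho_\Lc$ is the conditional expectation of~$\rho$.
So $\rho_\Lc\to\rho$ weakly a.s.\ along any exploration. The characteristic
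functions converge locally uniformly to the zero-free function $e^\Psi$, and
hence so do their continuous logarithms to~$\Psi$.
\end{proof}

For the rest of this section, let $X\sim\nu\in\Fc$ have characteristic
function~$\psi$, and put $r:=\psi-1$. Reading off a tail bound from the lines
$\Lc_k$, as we do next, is a technique of \cite{ABM,AM13,AMa}.

\begin{lemma}\label{L:tail}
If $0\le q<\alpha<p$, then $\EE\min(|tX|^p,|tX|^q)\le Ku(t)$ for $|t|\le1$. In
particular, $|r(t)|\le Ku(t)$ if $\alpha<1$, and $\EE|X|<\infty$ if $\alpha>1$.
\end{lemma}

\begin{proof}
The laws $\rho_{\Lc_k}$ converge a.s. By the convergence criterion for null
arrays \cite[\S25]{GK}, the sums
$\sum_{v\in\Lc_k}\nu\{y:|L_vy|>e^{-b}\}$ are a.s.\ bounded in~$k$. They are at
least $J_k\PP(|X|>e^k)$. Lemma~\ref{L:lines} gives
$\PP(|X|>e^k)=O(u(e^{-k}))$, and hence $\PP(|tX|>1)\le Ku(t)$ for all~$t$. The
expectation in question is therefore at most
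$K\sum_{n=-\infty}^\infty\min(2^{np},2^{nq})\,u(2^{-n}t)$. Apply the first
bound of \eqref{potter}, with $\epsilon$ replaced by $(\alpha-q)/2$.
\end{proof}

Now let $\alpha=1$. Put $g(t):=r(t)/t$ and $\ell(t):=u(t)/|t|$. By concavity,
$\ell$ is nonincreasing in~$|t|$. For $\frac12\le|c|\le1$ we have
$|e^{icy}-1-c(e^{iy}-1)|\le K\min(1,y^2)$, so Lemma~\ref{L:tail} yields
$|g(ct)-g(t)|\le K\ell(t)$. (For $|t|>1$ this is trivial.) Chaining these
bounds gives
\begin{equation}\label{osc}
|g(s)-g(t)|\le K\big(1+\big|\ln|s/t|\big|\big)\max(\ell(s),\ell(t)),
\qquad s,t\ne0 .
\end{equation}
Taking $s=1$, we find that
\begin{equation}\label{crude}
|r(t)|\le K\big(1+\big|\ln|t|\big|\big)u(t).
\end{equation}
Our key estimate is that the logarithm can be removed when there is no toll.

\begin{proposition}\label{P:key}
If $\alpha=1$ and $A_0=0$, then $|r(t)|\le Ku(t)$.
\end{proposition}

\begin{proof}
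\emph{Case 1: negative weights occur.} Suppose that
$|r(t_n)|/u(t_n)\to\infty$; then $t_n\to0$. By \eqref{osc} and \eqref{potter},
$$
|r(at)-ar(t)|\le K\omega(a)\big(1+\big|\ln|a|\big|\big)u(t),\qquad|t|\le1 .
$$
Hence $r(at_n)/r(t_n)\to a$, and this ratio is bounded by
$K\omega(a)(1+|\ln|a||)$. Divide the identity
$r(t_n)=\EE[\prod_j(1+r(A_jt_n))-1]$ by $r(t_n)$. The expression in brackets
has modulus at most $\sum_j|r(A_jt_n)|$, so by \eqref{potter} dominated
convergence applies. It gives $1=\EE\sum_jA_j$. This is impossible, since
$\EE\sum_j|A_j|=1$ and negative weights occur.

In the remaining cases the weights are positive. Put $\gamma(x):=g(e^{-x})$.
By \eqref{crude}, $|r(t)|^2=o(u(t))$ as $t\to0$. So \eqref{Psilim} and
\eqref{recover} show that, along any sequence $x\uparrow\infty$,
\begin{equation}\label{gammalim}
\sum_{v\in\Lc_x}L_v\gamma(S_v)=\sum_{v\in\Lc_x}r(L_v)\to\Psi(1)
\quad\text{a.s.}
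\end{equation}

\emph{Case 2: positive weights and {\rm(Hb)}.} For $v\in\Lc_k$, \eqref{osc}
gives $L_v|\gamma(S_v)-\gamma(k)|\le K(1+S_v-k)u(L_v)$. Consequently
$$
e^{-b}|r(e^{-k})|J_k\le|\gamma(k)|\sum_{v\in\Lc_k}L_v
\le\Big|\sum_{v\in\Lc_k}L_v\gamma(S_v)\Big|+KQ_k .
$$
The right side is tight, so $r(e^{-k})=O(u(e^{-k}))$ by Lemma~\ref{L:lines}.
By \eqref{osc}, the bound extends to all~$t$.

\emph{Case 3: positive weights and {\rm(Ha)}.} Now $\ell\le1$, so
$|\gamma(x)-\gamma(y)|\le K(1+|x-y|)$. We must show that $\gamma$ is bounded
on $[1,\infty)$. If it is not, take $x_n'\to\infty$ with
$|\gamma(x_n')|\to\infty$. Then choose $x_n\ge x_n'$ such that
$$
\frac{|\gamma(x_n)|}{x_n}\ge\frac12\sup_{x\ge x_n'}\frac{|\gamma(x)|}{x};
$$
the supremum is finite. We have
$|\gamma(x_n)|\ge\frac12|\gamma(x_n')|\to\infty$, and we may assume that $x_n$
increases. By the tightness in \eqref{over}, the ratio
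$\gamma(Y_{\tau(x_n)})/\gamma(x_n)$ tends to~$1$ in probability. By the choice
of $x_n$, its modulus is at most $2Y_{\tau(x_n)}/x_n$, which is uniformly
integrable by \eqref{over}. So the ratio tends to $1$ in~$L^1$. By
\eqref{many}, this says that
$$
\EE\sum_{v\in\Lc_{x_n}}L_v\Big|\frac{\gamma(S_v)}{\gamma(x_n)}-1\Big|\to0 .
$$
Dividing \eqref{gammalim} by $\gamma(x_n)$, we conclude that
$\sum_{v\in\Lc_{x_n}}L_v\to0$ in probability. But this sum is at least
$\sum_{v\in\Lc_{x_n}}u(L_v)$, which tends to~$W$. This is a contradiction.
\end{proof}

\section{Proof of the main theorem}
\label{main}

\subsection{Further preliminaries}

To handle signs we need a version of Lemma~\ref{L:mono} without symmetry or
monotonicity. The idea of linearizing near~$0$ and then applying the
Choquet--Deny theorem is familiar from the half-line theory
\cite{DL,ABM}.

\begin{lemma}\label{L:rigid}
Let $D$ be additive and continuously differentiable on $\RR\setminus\{0\}$,
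with $|D(t)|+|tD'(t)|\le K|t|^\alpha W$. Then $D(t)=c(t)W$, where $c$ is
nonrandom and $c(at)=|a|^\alpha c(t)$ for $a\in G$.
\end{lemma}

\begin{proof}
After adding a multiple of $|t|^\alpha W$, we may assume that
$D(t)\ge|t|^\alpha W$. Let $f:=\EE e^{-D}$. Since $ye^{-y}\le1-e^{-y}$, both
$1-f(t)$ and $|tf'(t)|$ are at most $Ku(t)$. By \eqref{potter} and the
Arzel\`a--Ascoli theorem, every sequence of nonzero $s\to0$ has a subsequence
along which $(1-f(st))/u(s)$ converges for all $t\ne0$ to a continuous
function $F(t)$. By regular variation, $0\le F(t)\le K|t|^\alpha$.

Divide $1-f(st)=\EE[1-\prod_jf(sA_jt)]$ by $u(s)$. Dominated convergence,
justified by \eqref{potter}, gives $F(t)=\EE\sum_jF(A_jt)$. Thus
$F(t)/|t|^\alpha$ is a bounded continuous harmonic function for the probability
measure $\EE\sum_j|A_j|^\alpha\delta_{A_j}$ on the abelian group
$\RR\setminus\{0\}$. By the Choquet--Deny theorem~\cite{CD}, it is invariant
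under the closed group generated by the support of that measure, which is~$G$.
As the sequence was arbitrary,
$$
1-f(as)=|a|^\alpha(1-f(s))+o(u(s))\quad\text{as }s\to0,\qquad a\in G.
$$
By \eqref{recover}, $D(at)=|a|^\alpha D(t)$ a.s.; by continuity this holds for
all $a\in G$ and all $t$ at once. So each $D(t)$ solves \eqref{Weq}, and
Lemma~\ref{L:mono} applies.
\end{proof}

\subsection{The proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $\Lambda\in\Sc_\beta$. By \eqref{Weq} and \eqref{Leq}, the random exponent
\begin{equation}\label{form}
\Psi(t)=itZ+W\Lambda(t)
\end{equation}
satisfies \eqref{Psieq} exactly when $Z$ satisfies \eqref{Zeq}. In view of
Lemma~\ref{L:dis}, the first assertion follows once we show that every solution
$\Psi$ of \eqref{Psieq} has this form.

Let $\sigma^2$ and $\Pi$ be the Gaussian variance and the L\'evy measure
of~$\Psi$. By uniqueness in the L\'evy--Khinchine formula,
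$\sigma^2=\sum_jA_j^2\sigma_j^2$, and $\Pi$ is the sum of the images of the
$\Pi_j$ under $y\mapsto A_jy$. Lemma~\ref{L:mono} therefore gives
$$
\sigma^2t^2+\int(1-e^{-t^2y^2})\,\Pi(dy)=h(t)t^\alpha W,\qquad t>0 .
$$
Dividing by $t^2$ and letting $t\to\infty$, we get $\sigma^2=\sigma_0^2W$,
where the constant $\sigma_0$ vanishes unless $\alpha=2$.

If $\chi$ is a $C^1$ function with compact support in $\RR\setminus\{0\}$, then
$|\chi(y)|+|y\chi'(y)|\le K(1-e^{-y^2})$. So Lemma~\ref{L:rigid} applies to
$D(t):=\int\chi(ty)\,\Pi(dy)$. Using a countable measure-determining family of
such~$\chi$, we obtain $\Pi=W\Pi_0$. Here $\Pi_0$ is a nonrandom L\'evy measure
whose image under $y\mapsto ay$ is $|a|^\alpha\Pi_0$ for each $a\in G$.

Let $\Lambda$ be any exponent with variance $\sigma_0^2$ and L\'evy
measure~$\Pi_0$. Then \eqref{form} holds for some tree variable~$Z$, and
$\Lambda(at)=|a|^\alpha\Lambda(t)+it\zeta(a)$ for a continuous real function
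$\zeta$ on~$G$. Computing $\Lambda(aa't)$ in two ways gives
$$
\zeta(aa')=|a|^\alpha\zeta(a')+a'\zeta(a)=|a'|^\alpha\zeta(a)+a\zeta(a').
$$
In the Cauchy case, $\zeta(a)/a$ is thus a continuous homomorphism from $G$
to~$\RR$, so $\zeta(a)=\beta a\ln a$ and $\Lambda\in\Sc_\beta$. Otherwise some
$a'\in G$ has $a'\ne|a'|^\alpha$, so $\zeta(a)=c(a-|a|^\alpha)$ for a
constant~$c$. Replacing $\Lambda(t)$ by $\Lambda(t)-ict$ and $Z$ by $Z+cW$, we
get $\Lambda\in\Sc_0$. This proves \eqref{rep}.

For (i) and (iii), note first that any a.s.\ limit of
$B_n+z\sum_{|v|=n}L_v$ solves \eqref{Zeq}, by decomposition at the root.
Conversely, let $Z$ solve \eqref{Zeq}. Its law is the fixed point with
$\Psi(t)=itZ$. If $\alpha<1$, then \eqref{Psilim}, Lemma~\ref{L:tail}, and
\eqref{recover} give $t\limsup_n|Z-B_n|\le Kt^\alpha W$ for $t>0$. Letting
$t\to\infty$ proves (i). If $\alpha>1$, then $Z$ is integrable by
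Lemma~\ref{L:tail}. Its conditional expectation given the marks of generations
$0,\dots,n-1$ is $B_n+(\EE Z)\sum_{|v|=n}L_v$, and (iii) follows.

For (ii), let $(Z,\beta)$ be the difference of two elements of~$\Zc$. It solves
\eqref{Zeq} with toll~$0$. Take
$\Lambda(t):=-\frac\pi2|\beta t|+i\beta t\ln|t|$, which lies in~$\Sc_\beta$.
Then \eqref{form} defines a fixed point for toll~$0$. Proposition~\ref{P:key},
\eqref{Psilim}, and \eqref{recover} give $|\Psi(t)|\le K|t|W$. Taking imaginary
parts,
$$
|Z+\beta W\ln t|\le KW\quad\text{for all }t>0 .
$$
Hence $\beta=0$ and $|Z|\le KW$. Lemma~\ref{L:rigid}, applied to $D(t):=tZ$,
shows that $Z=cW$ with $ca=c|a|$ for all $a\in G$. If negative weights occur,
this forces $c=0$.
\end{proof}

\subsection{When there is no exponent}

The next result does not assume (H). Its counterpart on the half-line, which
uses a similar truncation, is \cite[Theorem~6.1]{AM12}.

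\begin{proposition}\label{P:none}
If $m(s)>1$ for all $s\in[0,2]$, then every fixed point is a point mass.
\end{proposition}

\begin{proof}
Let $E_n$ be the event that $N\le n$ and $|S_j|\le n$ for all~$j$. The
continuous functions $m_n(s):=\EE[\sum_j|A_j|^s;E_n]$ increase to~$m$. By
compactness we can fix $n$ and $\lambda<1$ with $\lambda m_n>1$ on $[0,2]$.

Let $\psi$ belong to a nondegenerate fixed point, and put $d:=1-|\psi|^2$. By
Jensen's inequality, $d(t)\ge\EE[1-\prod_j(1-d(A_jt))]$. Hence
$d(t)\ge\lambda\EE[\sum_jd(|A_j|t);E_n]$ for all small $t>0$. The same
inequality then holds for $q(t):=\int_0^1d(st)\,ds$. This function is within
constant factors of $\EE\min(1,t^2(X-X')^2)>0$, where $X$ and $X'$ are
independent with characteristic function~$\psi$. So $p(x):=\ln q(e^{-x})$
satisfies $-2y-K\le p(x+y)-p(x)\le K$ for $y\ge0$. Moreover, for some $x_0$,
$$
1\ge\lambda\,\EE\Big[\sum_je^{p(x+S_j)-p(x)};E_n\Big],\qquad x\ge x_0 .
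$$
Uniformly for $|y|\le n$, the average of $p(x+y)-p(x)$ over $x\in[x_0,x_0+M]$
is $y[p(x_0+M)-p(x_0)]/M+O(1/M)$. Along a subsequence $M\to\infty$, this tends
to $-sy$ for some $s\in[0,2]$. Averaging the display and applying Jensen's
inequality, we get $1\ge\lambda m_n(s)$, a contradiction.
\end{proof}

\section{Existence of fixed points}
\label{exist}

In this section we assume (H) with (Ha) and prove Theorem~\ref{T:exist}. Let
$\Uc:=\sum_{n\ge0}\PP(Y_n\in\cdot)$. By the renewal theorem
\cite[XI.9]{Feller}, $\Uc[x,x+1]$ is bounded and tends to~$0$ as
$x\to-\infty$. By \eqref{many},
\begin{equation}\label{green}
\EE\sum_vf(S_v)=\int e^{\alpha x}f(x)\,\Uc(dx),\qquad f\ge0 .
\end{equation}
If $C$ is a real function of the mark at the root, write $C(v)$ for its value
at~$v$. Then \eqref{green} gives, for $0\le q<\alpha<p$,
\begin{equation}\label{series}
\EE\sum_v\min\big(|L_vC(v)|^p,|L_vC(v)|^q\big)\le K\,\EE|C|^\alpha .
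\end{equation}
In particular, $\EE|C|^\alpha<\infty$ implies that $L_vC(v)\to0$ a.s.\ as $v$
runs through the tree.

When $\alpha=1$ we use the integrable variable
$R_0:=e+V\ln^+V+\sum_j|A_jS_j|$. Treating $V\le e^{x/4}$ and $V>e^{x/4}$
separately, we see that
\begin{equation}\label{young}
(1+x)(1+V)\le K(R_0+e^{x/3}),\qquad x\ge0 .
\end{equation}

\subsection{Necessity}

The following lemma is a converse to \eqref{series}. A conditional
Borel--Cantelli argument of the same kind is used for marked sums in~\cite{SB}.

\begin{lemma}\label{L:BC}
If $L_vC(v)\to0$ a.s., then $\EE|C|^\alpha<\infty$. If $\alpha=2$ and
$\sum_v(L_vC(v))^2<\infty$ a.s., then $C=0$ a.s.
\end{lemma}

\begin{proof}
Let $f(x):=\one(x>1)$ for the first assertion and $f(x):=\min(1,x^2)$ for the
second. Put $F(t):=\EE f(t|C|)$. We have $\sum_vf(|L_vC(v)|)<\infty$ a.s., so
$\sum_vF(|L_v|)<\infty$ a.s.\ by L\'evy's conditional Borel--Cantelli lemma for
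bounded nonnegative terms. No vertex is counted in more than $b$ of the $J_k$.
Hence $\sum_kJ_kF(e^{-k-b})$ is finite a.s., and so is bounded on some event of
probability greater than $1-\delta/2$. Integrating over that event and using
\eqref{count}, we get $\sum_{k\ge0}e^{\alpha k}F(e^{-k})<\infty$. Both
assertions follow.
\end{proof}

Suppose that $\alpha>1$ and that $Z$ solves \eqref{Zeq} with mean~$z$. In the
breadth-first exploration, the conditional expectations of $Z$ are
$z+\sum_{v\in\Ic}L_vC_z(v)$. The first step shows that $\EE C_z=0$. An
$L^1$-bounded martingale has a.s.\ square-summable increments~\cite{Austin}, so
Lemma~\ref{L:BC} gives the necessity in (ii) and (iii).

Now let $\alpha\le1$ and $\nu\in\Fc$. Subtracting consecutive terms of
\eqref{Psilim} in the breadth-first exploration, at $t=1$, we get
$$
iL_vA_0(v)+\sum_j\log\psi(L_{vj})-\log\psi(L_v)\to0\quad\text{a.s.}
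$$
If $\alpha<1$, then $\sum_j|r(L_{vj})|\le K|L_v|^\alpha V(v)$ by
Lemma~\ref{L:tail}. If $\alpha=1$ and $S_v\ge0$, then \eqref{crude} and
\eqref{young} bound the same sum by $K|L_v|R_0(v)+K|L_v|^{2/3}$. These bounds
tend to~$0$ by \eqref{series}. So $L_vA_0(v)\to0$, and
$\EE|A_0|^\alpha<\infty$ by Lemma~\ref{L:BC}.

\subsection{Sufficiency}

If $\alpha<1$, then \eqref{series} with $(p,q)=(1,0)$ shows that
$\sum_vL_vA_0(v)$ converges absolutely. If $1<\alpha<2$, split each term
$L_vC_z(v)$ according to whether its modulus exceeds~$1$, and center both parts
conditionally. By \eqref{series} with $(p,q)=(2,1)$, the sum of the small parts
converges in $L^2$ and that of the large parts in~$L^1$. Thus
$Z:=z+\sum_vL_vC_z(v)$ is a solution with mean~$z$. If $\alpha=2$, take $Z:=z$.

There remains the case $\alpha=1$ with $\EE|A_0|<\infty$, in which $B_n$ may
diverge. Put $\beta:=\EE A_0/\eta$ in the Cauchy case and $\beta:=0$ otherwise.
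We seek a function $\gamma$ for which
\begin{equation}\label{Zn}
Z^{(n)}:=B_n+\sum_{|v|=n}L_v\gamma(S_v)
=\gamma(0)+\sum_{|v|<n}L_v\Delta_v(S_v)
\end{equation}
converges. Here $\Delta_v$ is the copy at $v$ of the random function
$$
\Delta(x):=A_0+\nabla\gamma(x),\qquad\text{where}\quad
\nabla\gamma(x):=\sum_jA_j\gamma(x+S_j)-\gamma(x).
$$
Let $R:=R_0+|A_0|$. By \eqref{young}, $(1+\ln R)(1+V)\le KR$. For a constant
$c_0$, define the random cutoff
$$
\kappa(x):=\one(R>c_0)\min\big(1,(\ln R-|x|)^+\big),
$$
and put $d(x):=\EE[(1-\kappa(x))\Delta(x)]$.

\begin{lemma}\label{L:center}
For large $c_0$ there is a Lipschitz function $\gamma:\RR\to\RR$ such that
$\gamma(x+y)-\gamma(x)\to-\beta y$ as $x\to\infty$ for every $y$, and
$\sum_{k\ge0}\sup_{[k,k+1]}|d|<\infty$.
\end{lemma}

\begin{proof}
Suppose first that negative weights occur, so that $\EE\sum_jA_j<1$. Take
$\gamma(x):=\EE[(1-\kappa(x))A_0]/(1-\EE\sum_jA_j)$. This function is
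Lipschitz and of bounded variation, and
$$
d(x)=\EE\sum_jA_j[\gamma(x+S_j)-\gamma(x)]-\EE[\kappa(x)\nabla\gamma(x)].
$$
The sum of the suprema is at most $K\EE(1+|Y_1|)+K\EE(1+\ln R)(1+V)<\infty$.

Now consider the Cauchy case. Let $\|f\|_*$ be the sum over all integers $k$ of
the Lipschitz constant of $f$ on $[k,k+1]$. If $\|f\|_*<\infty$ and
$f(+\infty)=0$, set
$$
\Gamma f(x):=\int[f(x+y)-f(y)]\,\Uc(dy).
$$
The Lipschitz constant of $\Gamma f$ on $[l,l+1]$ is at most
$\sum_k\Lip(f;[k,k+2])\,\Uc[k-l,k-l+1]$. This is at most $K\|f\|_*$, and it
tends to~$0$ as $l\to\infty$ by dominated convergence. Write
$Pf(x):=\EE f(x+Y_1)$. The renewal equation for $\Uc$ shows that
$\Gamma f-P\Gamma f-f$ is constant. Letting $x\to\infty$ and using
$\EE|Y_1|<\infty$, we see that the constant is~$0$:
\begin{equation}\label{poisson}
\Gamma f-P\Gamma f=f .
\end{equation}

Let $\gamma$ range over the Banach space of Lipschitz functions with
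$\gamma(0)=0$, normed by $\Lip(\gamma)$. We have
$\Lip(\nabla\gamma)\le(1+V)\Lip(\gamma)$, and for $|x|\le1+\ln R$,
$$
|\nabla\gamma(x)|\le\Big[(1+V)|x|+\sum_j|A_jS_j|\Big]\Lip(\gamma)
\le KR\Lip(\gamma).
$$
The function $\kappa$ is $1$-Lipschitz. It is nonzero on at most $2+2\ln R$ of
the intervals $[k,k+1]$ and nonconstant on at most four. Therefore
\begin{equation}\label{small}
\|\kappa A_0\|_*\le4|A_0|,\qquad
\|\kappa\nabla\gamma\|_*\le KR\,\one(R>c_0)\Lip(\gamma),
\end{equation}
with $K$ independent of~$c_0$. So $f_\gamma(x):=\EE[\kappa(x)\Delta(x)]$ has
$\|f_\gamma\|_*<\infty$, and $f_\gamma(+\infty)=0$ by dominated convergence.

By \eqref{small}, the affine map sending $\gamma$ to
$x\mapsto-\beta x-\Gamma f_\gamma(x)$ has Lipschitz constant at most
$K\EE[R;R>c_0]$. For large $c_0$ it is a contraction; let $\gamma$ be its fixed
point. The increments of $\gamma$ have the required limits. By \eqref{poisson},
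$$
d=\EE A_0+P\gamma-\gamma-f_\gamma=\EE A_0-\beta\eta=0 .
$$
This completes the proof.
\end{proof}

We show that \eqref{Zn} converges a.s.\ for this $\gamma$. By \eqref{series},
all but finitely many vertices have $|L_v|R(v)\le1$, and for these $S_v\ge0$
and $\kappa_v(S_v)=0$. So it suffices to treat the series
$$
\sum_{v:\,S_v\ge0}L_v\,(1-\kappa_v(S_v))\,\Delta_v(S_v),
$$
summed by generations. The conditional means of its terms are $L_vd(S_v)$.
They are a.s.\ absolutely summable, by \eqref{green} and Lemma~\ref{L:center}.
For $x\ge0$, \eqref{young} gives $|\Delta(x)|\le K(R+e^{x/3})$, and
$\kappa(x)<1$ implies $R\le Ke^x$. By \eqref{green}, the expected sum of the
squared terms is thus at most
$$
K\sum_{k\ge0}e^{-k}\,\EE\big[R^2+e^{2k/3};\,R\le Ke^k\big]\le K\,\EE R<\infty.
$$
The centered series is therefore an $L^2$-bounded martingale, and $Z^{(n)}$
converges a.s.\ to a tree variable~$Z$.

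Finally, put $\Theta^{(n)}(y):=\sum_{|v|=n}L_v[\gamma(S_v+y)-\gamma(S_v)]$. By
Lemma~\ref{L:center} and Proposition~\ref{P:known}(i) and (iv), a.s.\
$\Theta^{(n)}(y)\to-\beta yW$ for all~$y$. Decomposition at the root gives
$$
Z^{(n+1)}=A_0+\sum_jA_j\big[Z^{(n)}_j+\Theta^{(n)}_j(S_j)\big],
$$
and in the limit this is \eqref{Zeq}. Thus $(Z,\beta)\in\Zc$. Since $\beta$ is
unique by Theorem~\ref{T:main}(ii), Theorem~\ref{T:exist} is proved.\qed

\section{A counterexample with infinite entropy}
\label{sharp}

To prove Theorem~\ref{T:sharp}, we construct two tree variables that solve
\begin{equation}\label{plusone}
Z=1+\frac1N\sum_jZ_j
\end{equation}
and whose difference is not constant.

Let $\epsilon_k:=10^{-k-1}$. Starting from $q_1:=1$, $q_2:=\frac12$, and
$n_0:=2$, define for $k=1,2,\dots$
$$
h_k:=\Big\lceil\frac1{q_k}\ln\frac1{q_k\epsilon_k}\Big\rceil,\qquad
q_{k+2}:=\epsilon_k\,n_{k-1}^{-h_k},
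$$
and let $n_k$ be the least prime that is at least $(\epsilon_kq_{k+2})^{-2}$.
Since $n_{k-1}\ge1/q_{k+1}$, the $q_k$ decrease strictly to~$0$, and the $n_k$
increase strictly. Let $\PP(N=n_k):=q_k-q_{k+1}$ for $k\ge1$. The $n_k$ are
distinct primes, so $G=(0,\infty)$.

\begin{lemma}\label{L:moment}
$\EE(\ln N)^p<\infty$ for $0<p<1$.
\end{lemma}

\begin{proof}
Let $\lambda_k:=\ln(1/q_k)$. Then
$\lambda_{k+2}=\ln(1/\epsilon_k)+h_k\ln n_{k-1}\ge h_k\lambda_{k+1}$. So
$\lambda_{k+1}/\lambda_k\to\infty$, and $\ln(1/\epsilon_k)=o(\lambda_k)$. It
follows that $h_k=O(\lambda_ke^{\lambda_k})$ and, by Bertrand's postulate, that
$\ln n_k=O(\lambda_{k+2})$. Hence
$$
\lambda_{k+2}=O(\lambda_k\lambda_{k+1}e^{\lambda_k}).
$$
With $k-1$ in place of $k$, this gives $\ln\lambda_{k+1}=o(\lambda_k)$. Using
it once more, $\ln n_k\le e^{(1+o(1))\lambda_k}$. So
$\sum_kq_k(\ln n_k)^p\le\sum_ke^{-(1-p-o(1))\lambda_k}<\infty$.
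\end{proof}

Say that $v$ has \emph{type}~$k$ if $N(v)=n_k$. Let $\Vc_k$ be the set of
vertices all of whose strict ancestors have type less than~$k$, and put
$$
D^k:=\sum_{v\in\Vc_k}L_v .
$$
Follow a path from the root by choosing children uniformly at random. The
number of its vertices in $\Vc_k$ is geometric with parameter~$q_k$, and $D^k$
is the conditional mean of that number given the tree. Hence
$\EE D^k=1/q_k$ and $\operatorname{Var}D^k\le1/q_k^2$. Also
\begin{equation}\label{Deq}
D^k=1+\one(N<n_k)\,\frac1N\sum_jD^k_j .
\end{equation}
So $D^k$ solves \eqref{plusone} outside an event of probability~$q_k$. The
parameters were chosen so that $D^{k+2}$ is nearly a translate of~$D^k$.

\begin{lemma}\label{L:step}
The variable $\xi_k:=D^{k+2}-D^k-1/q_{k+2}$ satisfies
$\EE\min(1,|\xi_k|)\le3\epsilon_k$.
\end{lemma}

\begin{proof}
Let $\Lc$ be the set of children of those vertices of $\Vc_k$ that have type
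$k$ or $k+1$. Let $M$ be the sum of $L_v$ over the vertices of $\Vc_k$ of type
at least $k+2$. The random path a.s.\ meets a vertex of type at least~$k$, so
$\sum_{w\in\Lc}L_w=1-M$. Since
$D^{k+2}=D^k+\sum_{w\in\Lc}L_wD^{k+2}_w$, we have
$$
\xi_k=\sum_{w\in\Lc}L_w\Big(D_w^{k+2}-\frac1{q_{k+2}}\Big)-\frac M{q_{k+2}} .
$$
Given $\Vc_k$ and its marks, the $D_w^{k+2}$ are independent copies of
$D^{k+2}$, and $L_w\le1/n_k$ for $w\in\Lc$. So the sum has second moment at
most $1/(n_kq_{k+2}^2)\le\epsilon_k^2$.

The set $\Vc_k$ has at most $n_{k-1}^{h_k}$ vertices with $|v|<h_k$. The
probability that any of them contributes to $M$ is at most
$q_{k+2}n_{k-1}^{h_k}=\epsilon_k$. The remaining vertices contribute to
$M/q_{k+2}$ an amount with mean
$\sum_{n\ge h_k}(1-q_k)^n\le e^{-q_kh_k}/q_k\le\epsilon_k$. Adding the three
bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sharp}]
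By Lemma~\ref{L:step}, $\sum_k|\xi_k|<\infty$ a.s. Define
$$
Z':=D^1+\sum_{k\text{ odd}}\xi_k,\qquad
Z'':=D^2+\sum_{k\text{ even}}\xi_k .
$$
Each is an a.s.\ limit of variables $D^k$ minus constants, with $k\to\infty$.
By \eqref{Deq}, each solves \eqref{plusone}. So $Z:=Z''-Z'$ satisfies
$Z=N^{-1}\sum_jZ_j$, and its law belongs to~$\Fc$.

We have $D^1=1$. The variable $D^2-D^1$ equals $0$ with probability $\frac12$
and is otherwise at least~$1$. Since $\sum_k3\epsilon_k=\frac1{30}$, Markov's
inequality gives $\PP(|Z-(D^2-D^1)|\ge\frac13)\le\frac1{10}$. Hence $Z$ is not
a.s.\ constant.

Suppose that $Z$ had a Cauchy characteristic function~$\psi$. The conditional
expectation of $e^{itZ}$ given the marks of generations $0,\dots,n-1$ would be
$\prod_{|v|=n}\psi(tL_v)=\psi(t)$. As $Z$ is a tree variable, letting
$n\to\infty$ would give $e^{itZ}=\psi(t)$ a.s.\ for every~$t$, and $Z$ would be
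constant. So the law of $Z$ is not Cauchy. Together with
Lemma~\ref{L:moment}, this proves the theorem.
\end{proof}

\end{document}
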